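\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\env}{env}

\title[Lee--Yang zeros of large complete graphs]{Sokal's separation conjecture for the\\ Lee--Yang zeros of large complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

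\begin{document}

\begin{abstract}
We prove Sokal's conjecture on the roots of the Ising partition function of the complete graph $K_N$ for all sufficiently large $N$. For every complex edge weight $w$ with $|w|>1$, all $N$ roots are simple and separated in modulus by a factor greater than $|w|^2$. The result extends to $|w|=1$, $w^2\neq1$. The proof counts the roots on a circle by a winding number, using theta and Airy functions as local models. A bounded number of extreme roots is handled by a theorem of Xie and Zhang.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The zeros of a partition function in the complex fugacity control the singularities of the free energy. Their study began with the circle theorem of Lee and Yang~\cite{LY}. For the Ising model on the complete graph $K_N$, also called the Curie--Weiss model, the partition function is
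\[
P_N(x,w)=\sum_{n=0}^N\binom Nn x^n w^{n(N-n)}.
\]
Its roots lie on the unit circle for $0\le w\le1$, and on the negative axis for $w\geq1$. In~\cite{Sok}, Sokal studied the \emph{complex antiferromagnetic} regime $|w|>1$. He conjectured that there the roots, counted with multiplicity and ordered by modulus, satisfy
\begin{equation}\label{eq:conj}
|x_{k+1}|\geq|w|^2\,|x_k|,\qquad 1\le k<N.
\end{equation}
It is convenient to put $q=w^{-2}$ and to work with
\[
p_N(x)=p_N(x,q):=P_N(w^{1-N}x,w)=\sum_{n=0}^N\binom Nn q^{\binom n2}x^n.
\]
As $N\to\infty$, the polynomial $p_N(x/N,q)$ converges to the deformed exponential function $F(x,q)=\sum_{n\geq0}q^{\binom n2}x^n/n!$, uniformly for bounded $x$ and $|q|\le1$. Thus~\eqref{eq:conj} implies Sokal's conjecture that the zeros of $F$ are simple and have distinct moduli. These zeros were studied in~\cite{EO,Dya,WZ,Kuz}, and the conjecture for $F$ was recently proved by Xie and Zhang~\cite{XZ}.

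The limit $F$ only sees roots $x_k$ with $k$ or $N-k$ bounded, and only when $q$ stays away from~$1$. For the polynomials themselves and real $w$, the motion of the zeros was studied in~\cite{HJN}, their limiting distribution in~\cite{K1,K2}, and their local asymptotics in~\cite{LHW}. Complex temperatures at $x=1$ were considered in~\cite{SZ}. To our knowledge,~\eqref{eq:conj} was not known for any infinite set of $N$. We prove it for all but finitely many~$N$.

\subsection{A winding number on circles}
Let $\D$ be the open unit disc and $\T$ its boundary. The main case is $q\in\T$. The roots of $p_N$ are then solutions of $R(x)=1$, where
\[
R(x)=-\frac{x\,p_{N-1}(qx)}{p_{N-1}(x)}.
\]
Since $|q|=1$, the image under $R$ of a generic circle $|x|=r$ winds exactly once around the origin. If it crosses the positive axis only counterclockwise, then it crosses exactly once. The separation of the roots is thereby reduced to a sign condition, and we do not have to locate or to label them.

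\subsection{Local models}
The sign condition can be read from limits of $p_N$ at a microscopic scale. Following the approach used for $F$ in~\cite{XZ}, we approximate $q$ by a root of unity and expand $p_N$ with Gauss sums. The resulting local model is a Jacobi theta function, a sum of two exponentials, or an Airy function. When $q$ is close to $1$ we do not use the sign condition, and show instead that the roots follow a single curve transverse to the circles.

\subsection{Main results}
The first theorem concerns $q\in\T$. It does not depend on the results of~\cite{XZ}.

\begin{maintheorem}\label{thm:I}
There is an absolute constant $M$ with the following property. Let $q\in\T\setminus\{1\}$, and let $x_*$ be a root of $p_N(\cdot,q)$ with $M/N\le|x_*|\le1$. Then $x_*$ is simple, no other root has the same modulus, and every root $x'$ of the next larger modulus satisfies
\[
\Big|\frac{x_*}{q\,x'}-1\Big|<\frac12.
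\]
\end{maintheorem}

The last inequality, together with~\cite{XZ}, determines how often each root winds around the origin as $q$ traverses $\T$. The argument principle for the discriminant then carries the separation into the disc.

\begin{maintheorem}\label{thm:II}
There is an integer $N_0$ such that, for every $N\geq N_0$ and every $w\in\C$ with $|w|\geq1$ and $w^2\neq1$, the roots of $P_N(\cdot,w)$ are simple and satisfy
\[
|x_{k+1}|>|w|^2\,|x_k|,\qquad 1\le k<N.
\]
\end{maintheorem}

\begin{remark}
The threshold $N_0$ is independent of $w$ and $k$. It comes from a compactness argument and is not explicit. We therefore do not obtain the full conjecture: the finitely many values $4\le N<N_0$ are not settled here.
\end{remark}

\subsection{Outline of the paper}
In \S\ref{sec:circle}, we reduce Theorem~\ref{thm:II} to the unit circle. In \S\ref{sec:count}, we develop the winding argument. In \S\ref{sec:theta} and \S\ref{sec:cusp}, we determine the local models. In \S\ref{sec:proof}, we prove the two theorems, and \S\ref{sec:examples} contains three examples. Appendix~\ref{app} states the steepest descent results that we use.

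\section{The complete graph and the deformed exponential}\label{sec:circle}

We collect the identities satisfied by $p_N$ and state the theorem of Xie and Zhang. We then show how separation on $\T$ propagates to $\D$.

\subsection{Recursions and symmetry}
Comparing coefficients gives the recursions (cf.~\cite{Sok})
\begin{equation}\label{eq:rec}
p_N(x)=p_{N-1}(x)+x\,p_{N-1}(qx),\qquad p_N'(x)=N\,p_{N-1}(qx),
\end{equation}
and the symmetry
\begin{equation}\label{eq:sym}
p_N(x)=q^{\binom N2}x^N\,p_N(q^{1-N}/x).
\end{equation}
With $W=xp_N'/p_N$, the recursions give
\begin{equation}\label{eq:R}
R=\frac{W}{W-N}.
\end{equation}
If $X$ is a standard Gaussian variable and $t\in\C$, then
\begin{equation}\label{eq:gauss}
p_N(e^{z-t/2},e^{-t})=\mathbb E\big(1+e^{z+i\sqrt t\,X}\big)^N.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1 and Proposition 2.1]{XZ}}]\label{thm:XZ}
There are continuous functions $w_k\colon\T\setminus\{1\}\to\C\setminus(-\infty,0]$, $k\geq1$, with $|w_k|<|w_{k+1}|$, such that the zeros of $F(\cdot,q)$, counted with multiplicity, are the numbers $-q^{1-k}w_k(q)$. For each $k$, we have $e(1-q)w_k(q)\to1$ as $q\to1$ in $\T$.
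\end{theorem}

\subsection{From the circle to the disc}
Suppose that the roots of $p_N$ satisfy $|x_1|<\dots<|x_N|$ for all $q\in\T\setminus\{1\}$. Since $p_N(x,1)=(1+x)^N$, each $x_k$ extends to a continuous loop $\T\to\C^*$, and so does
\[
A_k:=\frac{x_k}{q\,x_{k+1}}.
\]

\begin{proposition}\label{prop:disc}
In this situation, assume that each $A_k$ has winding number zero. Then the roots of $p_N$ satisfy $|x_k|<|q|\,|x_{k+1}|$ whenever $0<|q|\le1$ and $q\neq1$.
\end{proposition}

\begin{proof}
The numbers $y_k=-1/x_k$ are the roots of a monic polynomial with coefficients in $\Z[q]$, and their product is $q^{\binom N2}$. The hypothesis therefore says that $y_k$ has winding number $k-1$.

By~\eqref{eq:gauss}, as $t\to0$ the roots of $p_N(\cdot,e^{-t})$ are $-\exp(\sqrt t\,(\eta_j+o(1)))$, where the $\eta_j$ are the real simple zeros of the Hermite polynomial $\mathbb E(\eta+iX)^N$. If $\Re t\geq0$, then $|\arg\sqrt t|\le\pi/4$. Hence the moduli are distinct for all $q\in\overline\D\setminus\{1\}$ near $1$. Let $\Omega$ be $\D$ with a small disc around $1$ removed. On $\partial\Omega$ we have $|y_1|>\dots>|y_N|$, with the same winding numbers. The discriminant $\prod_{j<k}(y_j-y_k)^2$ thus has $2\sum_{j<k}(j-1)$ zeros in $\Omega$.

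At $q=0$, the Newton polygon gives holomorphic roots
\begin{equation}\label{eq:germ}
\widetilde y_k(q)=\frac{N-k+1}{k}\,q^{k-1}\,(1+O(q)).
\end{equation}
So all these zeros of the discriminant lie at $q=0$, and the $\widetilde y_k$ continue holomorphically to $\overline\Omega$. As $\widetilde y_k$ can vanish only at $0$, its winding number is $k-1$. Hence $\widetilde y_k=y_k$ on $\partial\Omega$.

Shrinking the small disc, we find that $A_k=y_{k+1}/(qy_k)$ is holomorphic on $\D$ and continuous on $\overline\D$. We have $|A_k|\le1$ on $\T$, and $|A_k(0)|<1$ by~\eqref{eq:germ}. The maximum principle gives $|A_k|<1$ on $\D$.
\end{proof}

\section{Counting the roots on a circle}\label{sec:count}

We reformulate Theorem~\ref{thm:I} in terms of sequences and give a sufficient condition for its conclusion. We then introduce the decomposition used to check this condition.

\subsection{Test sequences}
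A \emph{test sequence} is a sequence of triples $(N,q,x_*)$ such that
\[
q\in\T\setminus\{1\},\qquad p_N(x_*,q)=0,\qquad r:=|x_*|\le1,\qquad m:=Nr\to\infty.
\]
A triple is \emph{good} if it satisfies the conclusion of Theorem~\ref{thm:I}. That theorem is equivalent to the statement that every test sequence contains a good triple. We may therefore pass to subsequences freely. We assume that $r\to r_\infty\in[0,1]$, and set
\[
J=(\R\cup\{\infty\})\setminus(0,1/r_\infty).
\]
All limits below are taken along the sequence.

\begin{definition}\label{def:regular}
A test sequence is \emph{regular} if there are $\xi_1,\xi_2\in\C$ with
\begin{equation}\label{eq:xi}
\xi_1=\xi_2\in(0,1/r_\infty),\qquad\text{or}\qquad 0\le\Re\xi_j\le1/r_\infty,\quad \Im\xi_1<0<\Im\xi_2,
\end{equation}
such that the following holds. For any choice of points $x$ with $|x|=r$, every subsequence has a further subsequence along which constant multiples of $v\mapsto p_N(xe^{v/m})$ converge locally uniformly on $\C$ to a function $\Psi$ of one of two kinds:
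\begin{enumerate}
\item $\Psi=e^{\xi v}$ with $\xi\notin J$;
\item $\Psi$ is a nonzero solution of $(\partial_v-\xi_1)(\partial_v-\xi_2)\Psi=0$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:regular}
All but finitely many triples of a regular test sequence are good.
\end{proposition}

\begin{proof}
Regard $\omega=1/(W-m/2)$ as a function of $z=\log x$. By~\eqref{eq:R},
\[
R=\frac{1+\omega m/2}{1-\omega(N-m/2)}.
\]
Thus $R$ increases from $0$ to $\infty$ as $\omega$ traverses $I=[-2/m,\,1/(N-m/2)]$. We have $I\subset[-2/m,2/m]$, and $\omega$ vanishes exactly at the roots of $p_N$. By~\eqref{eq:xi} and compactness, there is $c>0$ with
\[
\Re\frac{(t-\xi_1)(t-\xi_2)}{(t-\frac12)^2}\geq2c\qquad(t\in J).
\]
We claim that eventually, in the annulus $\big|\log|x/r|\big|<5/(cm)$, all roots of $p_N$ are simple and
\begin{equation}\label{eq:sign}
\omega\in I\quad\Longrightarrow\quad\Re\frac{d\omega}{dz}>c.
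\end{equation}
Otherwise, project the offending points radially to $|x|=r$ and pass to a limit $\Psi$, so that these points converge to some $v_0$. The zeros of $\Psi$ are simple, which rules out multiple roots. For the same reason, $m\omega$ converges spherically to $1/(t-\frac12)$, where $t=\Psi'/\Psi$. If $\omega\in I$ at the offending points, then $t(v_0)\in J$, so $\Psi$ is of the second kind. Hence $t'=-(t-\xi_1)(t-\xi_2)$, and the limit of $\Re\,d\omega/dz$ is at least $2c$. This proves the claim.

By~\eqref{eq:sign}, the set $\mathcal L=\omega^{-1}(I)$ consists, in the annulus, of analytic arcs parametrized by $\omega$. Along them $|x|$ increases strictly and $|dz/d\omega|<1/c$. Consider a circle $|x|=\rho$ in the annulus containing no root of $p_{N-1}$. Its image under $R$ has winding number $1$, because $p_{N-1}(x)$ and $p_{N-1}(qx)$ have equally many roots inside it. By~\eqref{eq:sign}, each intersection of this image with the positive axis is a counterclockwise crossing. So the circle meets $\mathcal L$ exactly once.

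A root of $p_N$ is an interior point of an arc. Hence a circle through a root contains no other point of $\mathcal L$, for otherwise nearby circles on one side would meet $\mathcal L$ twice. In particular $x_*$ is the only root of modulus $r$.

Follow the arc from $x_*$ until $R=\infty$. We reach a root $y$ of $p_{N-1}$ with $|\log(y/x_*)|\le2/(cm)$. By~\eqref{eq:rec}, $p_N'(y/q)=0$. Since roots in the annulus are simple, $W(y/q)=0$. Follow the arc starting at $y/q$ until $\omega=0$. We reach a root $x'$ with $|\log(qx'/y)|\le2/(cm)$. These two pieces of $\mathcal L$ meet every circle of radius between $r$ and $|x'|$, and contain no further root. Therefore $x'$ is the unique root of the next larger modulus, and $x_*/(qx')\to1$.
\end{proof}

\subsection{Decomposition by Gauss sums}
By Dirichlet's theorem, and after complex conjugation if necessary, we can write
\begin{equation}\label{eq:dirichlet}
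q=\zeta e^{-i\theta},\qquad \zeta=e^{2\pi ia/b},\quad \gcd(a,b)=1,\qquad 1\le b\le\sqrt m,\quad 0\le\theta\le\frac{2\pi}{b\sqrt m}.
\end{equation}
We put $\tau=m\theta$ and
\[
G(z)=\sum_{n=0}^N\binom Nn r^ne^{nz-i\theta n^2/2}=p_N(re^{z-i\theta/2},e^{-i\theta}).
\]
Let $\kappa=\pi(b-1)/b$. The sequence $\psi(n)=\zeta^{\binom n2}e^{-i\kappa n}$ has period $b$, so $\psi(n)=\sum_{j\bmod b}c_je^{2\pi ijn/b}$. This gives
\begin{equation}\label{eq:decomp}
f(z):=p_N(re^{z-i\kappa-i\theta/2},q)=\sum_{j\bmod b}c_j\,G(z+2\pi ij/b).
\end{equation}
From $\psi(n+1)=e^{-i\kappa}\zeta^n\psi(n)$ we get $c_{j-a}=e^{i\kappa+2\pi ij/b}c_j$. Since $a$ generates $\Z/b\Z$, this and Parseval's identity show that
\begin{equation}\label{eq:cj}
|c_j|=b^{-1/2},\qquad c_{j+1}c_{j-1}/c_j^2\ \text{ is independent of }j.
\end{equation}

\section{The theta-function regime}\label{sec:theta}

In this section we assume that $b(1+\tau)\to\infty$, and prove that the test sequence is regular. The letters $c,C$ denote positive constants. All estimates are uniform for $|\Re z|$ bounded by a given sequence tending to zero.

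\subsection{Poisson summation}
The function
\[
L(s)=\log\frac{N!\,r^s}{\Gamma(s+1)\Gamma(N-s+1)}
\]
is concave on $[0,N]$, with maximum at $s^\circ=m/(1+r)+O(1)$. Put $\sigma^{-2}=-L''(s^\circ)$. By Stirling's formula, $\sigma^2\asymp m$, and $L'''=O(m^{-2})$ for $|s-s^\circ|\le m/4$. Fix a small $\epsilon>0$ such that
\begin{equation}\label{eq:L2}
|\sigma^2L''(s)+1|\le\tfrac1{10}\qquad\text{for }|s-s^\circ|\le10\epsilon m.
\end{equation}
Let $\chi$ be a rescaling of a fixed smooth cutoff, equal to $1$ for $|s-s^\circ|\le2\epsilon m$ and to $0$ for $|s-s^\circ|\geq3\epsilon m$. Define
\[
\Phi(z)=\int_\R\chi(s)e^{K(s,z)}\,ds,\qquad K(s,z)=L(s)-L(s^\circ)+sz-\tfrac12i\theta s^2.
\]
By concavity of $L$, inserting $\chi(n)$ in the sum defining $f$ causes an error $O(e^{L(s^\circ)-cm})$. Poisson summation and~\eqref{eq:decomp} give
\begin{equation}\label{eq:poisson}
e^{-L(s^\circ)}f(z)=\sum_{j\in\Z}c_j\,\Phi(z+2\pi ij/b)+O(e^{-cm}).
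\end{equation}

Put $D=\sigma^{-2}+i\theta$ and $z^\circ=i\theta s^\circ$, so that $m|D|\asymp1+\tau$. By~\eqref{eq:L2}, the saddle equation $z=i\theta s-L'(s)$ has a holomorphic solution $s(z)$ on $|z-z^\circ|\le\epsilon m|D|$, with $s(z^\circ)=s^\circ$ and
\begin{equation}\label{eq:s}
|s'|\asymp\frac1{|D|},\qquad \Re s'\asymp\frac1{m|D|^2},\qquad |s''|\le\frac{C}{m^2|D|^3}.
\end{equation}
The critical value $E(z)=K(s(z),z)$ satisfies $E'=s$. Along the imaginary axis, $\Re E$ therefore has second derivative $-\Re s'$, and attains its maximum $0$ at $z^\circ$.

\begin{lemma}\label{lem:Phi}
For a sufficiently small fixed $\delta>0$, we have
\begin{align*}
\Phi(z)&=\sqrt{2\pi s'(z)}\,e^{E(z)}(1+o(1))&&\text{if }\ |z-z^\circ|\le\delta m|D|,\\
|\Phi(z)|&\le e^{-cm}(1+|z|)^{-3/2}&&\text{if }\ |\Im(z-z^\circ)|\geq\tfrac12\delta m|D|.
\end{align*}
\end{lemma}

\begin{proof}
For $|y|\le\epsilon m$, the Cauchy--Riemann equations give
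\begin{equation}\label{eq:shift}
\Phi(z)=\int_\R\chi(x)e^{K(x+iy,z)}dx+i\int_0^y\!\!\int_\R\chi'(x)e^{K(x+it,z)}dx\,dt.
\end{equation}
On the domain of integration,~\eqref{eq:L2} implies
\begin{equation}\label{eq:ReK}
\Re K(x+it,z)\le-\frac{(x-s^\circ)^2}{4\sigma^2}+2\sigma^2|D|^2t^2-t\Im(z-z^\circ)+o(m).
\end{equation}
In the second range, take $y=\pm\delta m/(8\sigma^2|D|)$ with the sign of $\Im(z-z^\circ)$. Then both terms of~\eqref{eq:shift} are $O(e^{-cm})$. Two integrations by parts also give $|\Phi(z)|\le e^{o(m)}(1+|z|)^{-2}$. A weighted geometric mean of these bounds proves the second assertion.

In the first range, take $y=\Im s(z)$. By~\eqref{eq:s}, we have $|y|\le C\delta/|D|$, $|s(z)-s^\circ|\le C\delta m$ and $\Re E(z)\geq-C\delta^2m$. If $\delta$ is small compared with $\epsilon$, then~\eqref{eq:ReK} shows that the double integral is $O(e^{-cm}|e^{E}|)$. In the single integral, write
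\[
K(s(z)+v,z)=E(z)-\tfrac12(D+\vartheta)v^2,\qquad |\vartheta|\le\tfrac1{10}\sigma^{-2}.
\]
Replace the segment $|v|\le\epsilon m$ by its rotation through $-\pi/8$ and two circular arcs. For $\arg(\pm v)=-\varphi$ with $0\le\varphi\le\pi/8$, we have
\[
\Re\big((D+\vartheta)v^2\big)\geq\big(\tfrac12\sigma^{-2}+\theta\sin2\varphi\big)|v|^2.
\]
So the arcs and the rest of the line contribute $O(e^{-cm}|e^E|)$, while the integrand on the rotated segment is at most $|e^E|e^{-c|D||v|^2}$. At the scale $|v|\asymp|D|^{-1/2}\le\sigma$, the cubic Taylor remainder is $O(m^{-1/2})$. Dominated convergence gives the first assertion.
\end{proof}

\subsection{The limiting theta series}

\begin{proposition}\label{prop:theta}
If $b(1+\tau)\to\infty$, the test sequence is regular, with $\xi_1=\xi_2=1/(1+r_\infty)$.
\end{proposition}

\begin{proof}
Put $\Lambda=m/(b(1+\tau))^2$. Then $\Lambda=o(m)$, and $\Lambda\geq c$ by~\eqref{eq:dirichlet}. Let $z$ be purely imaginary. List the points of $z+2\pi i\Z/b$ as $z_j=z_0+2\pi ij/b$, where $z_0$ maximizes $\Re E$ among those within $\frac34\delta m|D|$ of $z^\circ$, and shift the indices of the $c_j$ accordingly. By concavity, $|z_0-z^\circ|\le2\pi/b=o(m|D|)$ and $\Re E(z_0)\geq-C\Lambda$. Set
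\[
\lambda=\frac{2\pi i}{b}\,s'(z_0),\qquad T_j(v)=c_j\sqrt{2\pi s'(z_j+v/\lambda)}\;e^{E(z_j+v/\lambda)}.
\]
Since $|\lambda|\asymp\sqrt{m\Lambda}$, we have $\lambda\to\infty$ and $\lambda=o(m)$. For bounded $v$, we have $|T_0(v)|\geq e^{-o(m)}$. Thus~\eqref{eq:poisson} and Lemma~\ref{lem:Phi} give
\[
\Theta_N(v):=\frac{f(z+v/\lambda)}{e^{L(s^\circ)}T_0(v)}=\sum_{|z_j-z^\circ|\le\frac34\delta m|D|}\frac{T_j(v)}{T_0(v)}\,(1+o(1))+o(1).
\]
By~\eqref{eq:s}, the second differences of $-\Re E(z_j)$ are comparable to $\Lambda$, and the third differences of $E(z_j)$ are $o(\Lambda)$. Moreover, the $v$-derivative of $E(z_j+v/\lambda)-E(z_0+v/\lambda)$ is $O(|j|)$, and tends to $j$ for fixed $j$. In particular,
\[
|T_j(v)/T_0(v)|\le C\exp\big(-c\Lambda|j|(|j|-1)+C|jv|\big).
\]
Along a subsequence, $\Theta_N$ therefore converges locally uniformly to $\Theta(v)=\sum_jt_je^{jv}$, where $t_j=\lim T_j(0)/T_0(0)$.

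If $\Lambda\to\infty$, then $t_j=0$ for $|j|\geq2$ and $t_1t_{-1}=0$. Hence $\Theta=1+\mu e^{\pm v}$ for some $\mu\in\C$. If $\Lambda$ is bounded, then no $t_j$ vanishes. By~\eqref{eq:cj} and the estimates of the differences, $\nu=t_{j+1}t_{j-1}/t_j^2$ is independent of $j$, and $|\nu|<1$. With $\mu=t_1$, Jacobi's triple product gives
\[
\Theta(v)=\sum_{j\in\Z}\nu^{\binom j2}(\mu e^v)^j=\prod_{n\geq1}(1-\nu^n)(1+\nu^{n-1}\mu e^v)(1+\nu^n\mu^{-1}e^{-v}).
\]
In both cases, $\Theta$ has only simple zeros.

Finally, replace $v$ by $\lambda v/m$, which tends to zero. Along a further subsequence, constant multiples of $\Theta_N(\lambda v/m)$ converge to a nonzero polynomial of degree at most one. Since $s(z_0)=m/(1+r)+o(m)$, we also have $T_0(\lambda v/m)/T_0(0)\to e^{v/(1+r_\infty)}$. So the limit is of the second kind in Definition~\ref{def:regular}.
\end{proof}

\section{Roots of unity of bounded order}\label{sec:cusp}

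In this section we assume that $b$ is constant and $\tau\to\tau_\infty<\infty$. We first treat $\tau_\infty=0$. For $\tau_\infty>0$, we describe $G$ along the whole imaginary axis and then apply the description to $b=1$ and to $b\geq2$. Throughout,
\[
V(u)=\frac1r\log(1+re^u),\qquad V'(u)=\frac1{r+e^{-u}},
\]
with $V(u)=e^u$ when $r=0$.

\subsection{The case $\tau_\infty=0$}
The following induction is of the kind used for repulsive lattice gases; see~\cite{SS}.

\begin{lemma}\label{lem:small}
Let $q=e^{-i\theta}$ with $\theta\geq0$, and let $\delta>0$. Suppose that $|e^{-it}+1/x|\geq\delta$ for $0\le t\le N\theta$, and that $N\theta\le\min(\delta,\delta^2)/16$. Then $p_N(x)\neq0$ and
\[
\frac{xp_N'(x)}{p_N(x)}=\frac N{1+e^\varepsilon/x}\qquad\text{with }|\varepsilon|\le\frac{2N\theta}\delta.
\]
\end{lemma}

\begin{proof}
We show by induction on $n$ that $p_n(y)\neq0$ and $|yp_n'(y)/p_n(y)|\le2N/\delta$ on the arc $y=xe^{-it}$, $0\le t\le(N-n)\theta$. This is clear for $n=0$. For $y$ on the arc with index $n+1$, integration gives $p_n(y)/p_n(qy)=e^\varepsilon$ with $|\varepsilon|\le2N\theta/\delta\le\min(1,\delta)/8$. Hence
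\[
|1+e^\varepsilon/y|\geq|e^\varepsilon|\,\delta-|e^\varepsilon-1|\geq\delta/2.
\]
By~\eqref{eq:rec}, $p_{n+1}(y)=y\,p_n(qy)(1+e^\varepsilon/y)$ and $yp_{n+1}'(y)/p_{n+1}(y)=(n+1)/(1+e^\varepsilon/y)$.
\end{proof}

\begin{proposition}\label{prop:zero}
If $\tau_\infty=0$, the test sequence contains a good triple.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:small} with $\delta\asymp1/r$, and take $V$ with parameter $r_\infty$. We obtain $G\neq0$ and $G'/(mG)\to V'$ locally uniformly near the imaginary axis, except at the odd multiples of $\pi i$ when $r_\infty=1$. Thus $m^{-1}\log|G(z)/G(0)|\to\Re V(z)-V(0)$. Near the exceptional points, where $\Re V=-\infty$, the maximum principle gives the corresponding upper bound.

Let $b\geq2$. The function $\Re V(i\phi)$ is even, and strictly decreasing on $[0,\pi]$. In~\eqref{eq:decomp}, we may therefore keep only the terms whose arguments tend to $i[-\pi/b,\pi/b]$ modulo $2\pi i$. There is either one such term, or one at each endpoint. For each of them, $G(z+v/m)/G(z)\to e^{V'(i\phi)v}$ as $z\to i\phi$. The sequence is regular, with $\xi_1=V'(-\pi i/b)$ and $\xi_2=V'(\pi i/b)$, so Proposition~\ref{prop:regular} applies.

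Let $b=1$, so that $\theta>0$. Since $G$ has a zero on the imaginary axis, we must have $r_\infty=1$ and $N\theta\to0$. Lemma~\ref{lem:small} with $\delta=4\sqrt{N\theta}$ shows that all roots satisfy $|1+1/x|\le5\sqrt{N\theta}$. Put $\varepsilon=e^{\pi i/4}\sqrt{N\theta}$ and $x=-e^{\varepsilon\eta-i\theta/2}$. The roots correspond to bounded $\eta$, and by~\eqref{eq:gauss}, $p_N(x)$ is a constant multiple of
\[
\int\Big(\frac{e^{\varepsilon u}-1}{\varepsilon}\Big)^Ne^{N(u-\eta)^2/2}\,du,
\]
taken over any vertical line. The phase tends to $\log u+(u-\eta)^2/2$, whose saddles satisfy $u+1/u=\eta$.

Take the line $u=\alpha+i\beta$ through a saddle with $|u|\geq1$. On it, the real part of the limiting phase is $\frac12\log(\alpha^2+\beta^2)-\frac12(\beta-\Im\eta)^2$ up to a constant. If $\Im\eta\neq0$, its maximum has $\beta\Im\eta>0$, and on that side the critical point equation $\beta(1-|u|^{-2})=\Im\eta$ has just one solution. If $\eta$ is real, the maxima lie on $|u|=1$ for $|\eta|\le2$, and at $\beta=0$ otherwise. So the line is admissible in the sense of Appendix~\ref{app}. It passes through one simple saddle if $\eta\notin[-2,2]$, through two conjugate ones if $-2<\eta<2$, and through a double one if $\eta=\pm2$.

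By Proposition~\ref{prop:chain}, the roots accumulate only on $[-2,2]$, where they form chains with real direction. Two roots of equal modulus would differ in $\eta$ by a real multiple of $e^{\pi i/4}$, which is eventually impossible. Since $q\to1$ and all roots tend to $-1$, the triples are eventually good.
\end{proof}

\subsection{Contours for the Gaussian integral}\label{subsec:contour}
For $\theta>0$, termwise Gaussian integration gives
\begin{equation}\label{eq:G}
G(z)=\frac1{i\sqrt{2\pi i\theta}}\int_\Gamma e^{mS(u,z)}du,\qquad S(u,z)=V(u)+\frac{(u-z)^2}{2i\tau}.
\end{equation}
Here $\Gamma$ comes from $-i\infty$ along a vertical ray to the right of $z$, and goes to $+i\infty$ along a vertical ray to the left of $z$. In this subsection we study $S$ for fixed $r\in[0,1]$ and $\tau>0$. The results will be applied to $(r_\infty,\tau_\infty)$.

Put $Z(u)=u+i\tau V'(u)$. The saddles are the solutions of $Z(u)=z$, and at a saddle $\partial_zS=V'(u)$. Write $u=\alpha+i\beta$ and $H(u)=\Re S(u,i\phi)$, with $\phi\in\R$. Then
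\begin{equation}\label{eq:H}
H_\alpha=\frac{\Im Z-\phi}\tau,\qquad H_\beta=\frac{\Re Z}\tau,\qquad H(u+2\pi i)=H(u)+\frac{2\pi\alpha}\tau.
\end{equation}
The function $\Re Z$ is a positive multiple of
\[
Q=\alpha\,(e^{-\alpha}+r^2e^\alpha+2r\cos\beta)-\tau\sin\beta.
\]
This is a trigonometric polynomial of degree one in $\beta$. It changes sign exactly when $|g(\alpha)|<\tau$, where $g(\alpha)=\alpha(e^{-\alpha}-r^2e^\alpha)$. Let $(\alpha_-,\alpha_+)$ be the component of this set containing $0$, and put
\[
\alpha_0=\log(1/r)\in[0,\infty],\qquad \tau_c=\max_{0\le\alpha\le\alpha_0}g(\alpha).
\]
The function $g$ is strictly log-concave on $(0,\alpha_0)$, and $g'\neq0$ outside $[0,\alpha_0]$. If $\tau\le\tau_c$, then $\alpha_+<\alpha_0$. If $\tau>\tau_c$, then $\alpha_+>\alpha_0$, or $r=0$ and both are infinite.

Over $(\alpha_-,\alpha_+)$, the set $Q=0$ consists of two analytic graphs and their translates by $2\pi i\Z$. The \emph{ridge} $\mathcal R$ passes through $0$ and the \emph{valley} $\mathcal V$ through $\pi i$. They are the local maxima and minima of $H$ on vertical lines, and $Q<0$ between them. The valley joins $\mathcal R$ over $\alpha_+$, if this is finite, and joins $\mathcal R+2\pi i$ over $\alpha_-$. The junctions are smooth with vertical tangent unless $g'$ vanishes there. This happens only at $\alpha_+$ when $\tau=\tau_c$. We call that junction $u_c$. It is the only zero of $Z'$ on these curves.

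On either graph, $H$ has first derivative $H_\alpha$ and second derivative $-(H_{\beta\beta}^2+H_{\alpha\beta}^2)/H_{\beta\beta}$ with respect to $\alpha$. By~\eqref{eq:H}, $\Im Z$ therefore increases from left to right on $\mathcal R$, and from right to left on $\mathcal V$. If $\tau>\tau_c$, it passes from $+\infty$ to $-\infty$ at the point $\alpha_0+\pi i$, where $H=-\infty$. For $r=0$ this point is at infinity. Following these curves from $0$, we obtain a continuous path $u(\phi)$, $\phi\in\R$, with
\[
Z(u(\phi))=i\phi,\qquad u(\phi_0)=0,\qquad \phi_0=\tau/(1+r).
\]
Put $\xi(\phi)=V'(u(\phi))$ and $h(\phi)=\Re S(u(\phi),i\phi)$. Then
\begin{equation}\label{eq:h}
h'(\phi)=-\Im\xi(\phi)=-\Re u(\phi)/\tau.
\end{equation}
If $\tau\le\tau_c$, then $u(\phi+2\pi)=u(\phi)+2\pi i$, and $h'$ vanishes exactly twice per period. If $\tau>\tau_c$, then $h'<0$ on $(\phi_0,\infty)$, while on $(-\infty,\phi_0)$ it is positive near $\phi_0$ and vanishes at most once, changing sign there.

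\begin{lemma}\label{lem:contour}
For each $\phi$ there is an admissible contour for~\eqref{eq:G} at $z=i\phi$. Its height $U(\phi)$ is continuous and $2\pi$-periodic, and has the following properties.
\begin{enumerate}
\item If $\tau<\tau_c$, then $U=h$, and the maximum is attained only at the simple saddle $u(\phi)$.
\item If $\tau\geq\tau_c$, there is $\phi_*\in(\phi_0,\phi_0+2\pi)$ such that the same holds for $\phi_*-2\pi<\phi<\phi_*$. At $\phi_*$, the maximum is attained at the double saddle $u_c$ if $\tau=\tau_c$, and at two simple saddles with $\Im\xi(\phi_*-2\pi)<\Im\xi(\phi_*)$ if $\tau>\tau_c$. In both cases, the chain of Proposition~\ref{prop:chain} has a direction with positive real part.
\item On $[\phi_0,\phi_0+2\pi]$, the function $U$ first decreases strictly and then increases strictly.
\end{enumerate}
\end{lemma}

\begin{proof}
By periodicity, let $\phi_0\le\phi<\phi_0+2\pi$. Consider the saddles $u_+=u(\phi)$ and $u_-=u(\phi-2\pi)+2\pi i$, which coincide if $\tau\le\tau_c$. Put $a_+=\Re u_+$ if $u_+\in\mathcal R$, and $a_+=\alpha_+$ otherwise. Put $a_-=\Re u_-$ if $u_-\in\mathcal R+2\pi i$, and $a_-=\alpha_-$ otherwise. Then $a_-<0\le a_+$.

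Let $\Gamma$ rise from $-i\infty$ along $\alpha=a_+$ until it meets $\mathcal V$, follow $\mathcal V$ to $\alpha=a_-$, and rise from there to $+i\infty$. If $a_+=0$, we move the part below $-\pi i$ slightly to the right. Since $H_\alpha(-2\pi i)<0$, that part then lies in $\{H<H(0)\}$.

We claim that $H|_\Gamma$ can attain its maximum only at $u_\pm$. If $a_+<\alpha_+$, then by~\eqref{eq:H} the unique maximum on the lower ray is $u_+$. If $a_+=\alpha_+$, then $H$ increases along the ray, and $\Im Z\le\phi$ at its end. So either this end is $u_+$, or $H$ continues to increase along $\mathcal V$. The upper ray is treated in the same way. At an interior maximum of the part in $\mathcal V$, we have $Z=i\phi$, so the point is one of $u_\pm$. This proves the claim. At a maximum which is a simple saddle, $\Gamma$ is $C^1$, so the admissibility condition holds there. This proves (1).

\emph{Suppose that $\tau>\tau_c$.} Then $u_+\in\Gamma$, and $u_-\in\Gamma$ if and only if $\Re u_-\le\Re u_+$. If equality holds, $u_-$ is the valley point directly above the ridge point $u_+$, so $H(u_-)<H(u_+)$. On $[\phi_0,\phi_0+2\pi]$ consider
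\[
\Delta(\phi)=H(u_-)-H(u_+)=h(\phi-2\pi)-h(\phi),\qquad \Delta'(\phi)=\frac{\Re u_+-\Re u_-}\tau.
\]
We have just seen that all critical values of $\Delta$ are negative. Hence, once $\Delta\geq0$ and $\Delta'\geq0$, both are positive from then on. They are both positive at $\phi_0+2\pi$. They are not both nonnegative at $\phi_0$, because $\Delta'(\phi_0)\geq0$ means that $h$ increases on $[\phi_0-2\pi,\phi_0]$. It follows that $\Delta$ has a last zero $\phi_*\in(\phi_0,\phi_0+2\pi)$, and that $\Delta'(\phi_*)>0$. The maximum on $\Gamma$ is attained only at $u_+$ for $\phi<\phi_*$, only at $u_-$ for $\phi>\phi_*$, and at both for $\phi=\phi_*$. By~\eqref{eq:h}, the directions $\pm i/(\xi(\phi_*)-\xi(\phi_*-2\pi))$ are not vertical.

\emph{Suppose that $\tau=\tau_c$}, and define $\phi_*$ by $u(\phi_*)=u_c$. It remains to consider $\phi=\phi_*$. The equation $Z'(u_c)=0$ reads
\begin{equation}\label{eq:double}
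\xi(1-r\xi)=i/\tau.
\end{equation}
So $\xi$ is not real, and $Z''(u_c)=2r\xi-1\neq0$. On the vertical line through $u_c$, the zero of $Q$ is exactly double. Hence $\mathcal R$ and $\mathcal V$ leave $u_c$ towards the left, at a right angle, and neither is vertical. By~\eqref{eq:H}, $H$ varies to exact order three along $\mathcal R$, along $\mathcal V$, and along the downward vertical. It increases along the first and decreases along the other two.

Choose a multiple $v$ of $u-u_c$ such that $S=S(u_c,i\phi_*)+v^3/3+O(v^4)$ and $\mathcal R$ starts in $|\arg v|<\pi/6$. The valley and the downward vertical lie on opposite sides of $\mathcal R$, within a right angle of it. They therefore start in the two descent sectors $\pi/6<\pm\arg v<\pi/2$, and $\Gamma$ is admissible. The quadratic part of $\Re Z$ is nonpositive only in the closed quadrant between $\mathcal R$ and $\mathcal V$ and in its opposite. These do not contain the imaginary $v$-axis. By Proposition~\ref{prop:chain}, the direction of the chain is that of $Z(u)-i\phi_*$ for small imaginary $v$, so it has positive real part.

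Finally, (3) follows from the signs of $h'$ recorded after~\eqref{eq:h}.
\end{proof}

\subsection{The case $b=1$}

\begin{proposition}\label{prop:b1}
If $b=1$ and $\tau_\infty>0$, the test sequence contains a good triple.
\end{proposition}

\begin{proof}
Here $f=G$ and $q\to1$. Apply Lemma~\ref{lem:contour} and Proposition~\ref{prop:chain}. Since $G$ has a zero on the imaginary axis, $\tau_\infty\geq\tau_c$. Every sequence of zeros with $\Re z\to0$ tends to $i\phi_*$ modulo $2\pi i$. There the zeros form a chain whose direction has positive real part. So eventually $x_*$ is simple and is the only root on its circle. The chain also provides a zero with $\Re z>0$ tending to $i\phi_*$. Hence any root $x'$ of the next larger modulus has $\Re z\to0$, and so $x'/x_*\to1$.
\end{proof}

\subsection{The case $b\geq2$}
We first identify the dominant terms of~\eqref{eq:decomp}. We keep the notation of \S\ref{subsec:contour}.

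\begin{lemma}\label{lem:arc}
Let $b\geq2$. There are $\phi_1<\phi_0<\phi_2$ with $\phi_2-\phi_1=2\pi/b$ and $U(\phi_1)=U(\phi_2)$, such that on $[\phi_1,\phi_2]$ we have $U=h$, $0\le\Re\xi\le1/r$, and $\Im\xi$ is strictly increasing. If $\tau\geq\tau_c$, then $[\phi_1,\phi_2]\subset(\phi_*-2\pi,\phi_*]$. Moreover, $\phi_2=\phi_*$ only if
\begin{equation}\label{eq:exc}
b=2,\qquad r=0,\qquad \tau=\tau_c=1/e,\qquad \phi_2=\pi/2,\qquad \xi(\phi_1),\,\xi(\phi_2)\in i\R.
\end{equation}
\end{lemma}

\begin{proof}
Let $(\phi_-,\phi_+)$ be the component of $\{h>0\}$ containing $\phi_0$. Since $e^u=\xi/(1-r\xi)$, we have
\[
h=-\frac1r\log|1-r\xi|-\Re\xi\cdot\log\Big|\frac\xi{1-r\xi}\Big|,
\]
where the first term is $\Re\xi$ if $r=0$. This is nonpositive when $\Re\xi=0$ or $\Re\xi=1/r$. So on $(\phi_-,\phi_+)$, the point $\xi$ stays in the strip $0<\Re\xi<1/r$. There
\[
\frac{d\xi}{d\phi}=i\Big(\frac1\xi+\frac r{1-r\xi}+i\tau\Big)^{-1}
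\]
has positive imaginary part. By~\eqref{eq:h}, $h$ is strictly concave on this interval, which is therefore bounded.

For $\xi=x+iy$ and real $\phi$, define the Legendre transform
\[
T_\phi(\xi)=\Re\big(V(u)+(i\phi-u)\xi-\tfrac12i\tau\xi^2\big),\qquad u=\operatorname{Log}\frac\xi{1-r\xi}.
\]
It equals $H(u)$ when $u$ is a saddle. Direct computation gives
\begin{equation}\label{eq:T}
\partial_xT_\phi=\tau y-\log\Big|\frac\xi{1-r\xi}\Big|,\qquad
T_\phi(iy)=\frac\pi2|y|-\phi y+\int_0^y\arctan(rt)\,dt.
\end{equation}
The first expression is strictly decreasing for $0\le x\le1/r$. Hence
\begin{equation}\label{eq:Th}
h(\phi)\geq T_\phi\big(i\Im\xi(\phi)\big)\qquad(\phi_-\le\phi\le\phi_+),
\end{equation}
with equality only if $\Re\xi(\phi)=0$. As $h(\phi_\pm)=0$, we obtain $\phi_-\le-\pi/2$ and $\phi_+\geq\pi/2$. So $[\phi_-,\phi_+]$ contains an interval $[\phi_1,\phi_2]$ of length $2\pi/b$ with $h(\phi_1)=h(\phi_2)\geq0$. This finishes the proof if $\tau<\tau_c$.

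Suppose that $\tau=\tau_c$ and $\phi_*\le\phi_2$. The real part of~\eqref{eq:double} is $x(1-rx)+ry^2=0$, with $\xi$ in the closed strip. Hence $r=0$, $x=0$ and $h(\phi_*)=0$. This forces $\phi_*=\phi_2=\phi_+$ and $\phi_1=\phi_-$. Then $b=2$ and $\phi_\pm=\pm\pi/2$, and equality holds in~\eqref{eq:Th} at both ends. We are in the case~\eqref{eq:exc}.

Suppose that $\tau>\tau_c$ and $\phi_*\le\phi_2$. Put $\xi_-=\xi(\phi_*-2\pi)$, $y_-=\Im\xi_-$ and $y_+=\Im\xi(\phi_*)$. We have $\phi_*-2\pi<\phi_1$ and $h(\phi_*-2\pi)=h(\phi_*)\geq h(\phi_1)$. So $h$ is not increasing on $[\phi_*-2\pi,\phi_0]$, which gives $0<y_-<y_+$. Thus $u_-$ lies on $\mathcal V$, with $0<\Re u_-=\tau y_-<\alpha_0$ and $0<\Im u_-<\pi$.

On the line $\Im\xi=y_-$, the function $\partial_xT_{\phi_*}$ has at most two zeros, and it is negative near $x=-\infty$. One zero is the point $\xi(\phi)$ with $\phi_0<\phi<\phi_*$ and $\Im\xi(\phi)=y_-$. This point lies in the open strip and is a local maximum. The other zero, $\xi_-$, is therefore the minimum of $T_{\phi_*}$ on the part of the line to the left of it, and $\Re\xi_-<0$. The function $y\mapsto T_{\phi_*}(iy)$ is convex and vanishes at $0$. Using~\eqref{eq:Th} and $h(\phi_*)\geq0$, we get
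\[
h(\phi_*-2\pi)=T_{\phi_*}(\xi_-)<T_{\phi_*}(iy_-)\le\frac{y_-}{y_+}\,T_{\phi_*}(iy_+)\le h(\phi_*),
\]
a contradiction.

Thus $\phi_2\le\phi_*$, with equality only in the case~\eqref{eq:exc}. Since $h(\phi_*-2\pi)=h(\phi_*)\le h(\phi_2)$, strictly unless $\phi_2=\phi_*$, we also have $\phi_*-2\pi<\phi_1$.
\end{proof}

\begin{proposition}\label{prop:b2}
If $b\geq2$ and $\tau_\infty>0$, the test sequence is regular, with $\xi_1=\xi(\phi_1)$ and $\xi_2=\xi(\phi_2)$.
\end{proposition}

\begin{proof}
Condition~\eqref{eq:xi} holds by Lemma~\ref{lem:arc}, and $\xi(\phi)\notin J$ on $[\phi_1,\phi_2]$. By Lemma~\ref{lem:contour}(3), $U<U(\phi_1)$ outside this interval modulo $2\pi$. So in~\eqref{eq:decomp} we may keep only the terms whose arguments tend to $i[\phi_1,\phi_2]$. There is either one such term, or one at each endpoint. At a simple saddle, Theorem~\ref{thm:saddle} gives
\begin{equation}\label{eq:exp}
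G(z+v/m)/G(z)\to e^{\xi(\phi)v}\qquad\text{as }z\to i\phi.
\end{equation}
This proves the proposition except in the case~\eqref{eq:exc}.

In that case, we must compare $G(z)$ with $G(z-\pi i)$ as $z\to\pi i/2$. The second term satisfies~\eqref{eq:exp}. The first is given by~\eqref{eq:airy}, with Airy variable $y=o(m^{2/3})$. Replacing $z$ by $z+v/m$ changes $y$ by $O(m^{-1/3})$. If $y$ tends to a point which is not a zero of $\Ai$, or tends to infinity with $\arg y$ bounded away from $\pi$, then $\Ai'(y)/\Ai(y)=O(1+|y|^{1/2})$, and~\eqref{eq:exp} again holds. We may therefore assume that $|y|\geq2$ and $\arg(-y)\to0$. We show that $G(z)$ is then negligible.

For parameters $(r,\tau)$ near $(0,1/e)$, let $u_c$ be the zero of $Z'$ near $1+\pi i/2$, and let $z_c=Z(u_c)$. Let $u_1$ be the saddle over $z_c-\pi i$ near $u(\phi_1)$. The function
\[
\mathcal D(r,\tau)=\Re\big(S(u_c,z_c)-S(u_1,z_c-\pi i)\big)
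\]
is real analytic and vanishes at $(0,1/e)$. For $r=0$, a real translation of $u$ and $z$ rescales $S$ and $\tau$, so $\mathcal D(0,\tau)=0$ for all $\tau$. At $(0,1/e)$, we have $\partial_rV=-\xi^2/2$ and $\partial_rz_c=-i\tau\xi_2^2=\xi_2$. Hence
\[
\partial_r\mathcal D=\Re\big(\tfrac12\xi_1^2-\tfrac12\xi_2^2+(\xi_2-\xi_1)\xi_2\big)=\tfrac12\Re(\xi_2-\xi_1)^2<0.
\]
So $\mathcal D\le0$ eventually along the test sequence.

At $(0,1/e)$ we have $Z''(u_c)=-1$ and $\partial_u^3S=ie$, and the ridge leaves $u_c$ in the direction $e^{-3\pi i/4}$. The coordinate in the proof of Lemma~\ref{lem:contour} is thus a positive multiple of $e^{5\pi i/6}(u-u_c)$, and the direction of the chain is $e^{\pi i/3}$. Our assumption on $y$ means that
\[
z-z_c=\rho\,e^{\pi i/3+o(1)},\qquad c\,m^{-2/3}\le\rho=o(1).
\]
Since $\xi_2-\xi_1\in i\R_{>0}$, we have $\Re\big((\xi_2-\xi_1)e^{\pi i/3}\big)<0$. Also $\log\env(y)\le C|y|^{3/2}=o(m\rho)$. For bounded $v$, Theorem~\ref{thm:saddle} now gives
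\[
\log\Big|\frac{G(z+v/m)}{G(z-\pi i)}\Big|\le m\,\mathcal D-c\,m\rho+O(\log m)\to-\infty.
\]
The limit is therefore a multiple of $e^{\xi_1v}$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We combine the preceding sections, and then add the extreme roots.

\begin{proof}[Proof of Theorem~\ref{thm:I}]
Every test sequence has a subsequence on which either $b(1+\tau)\to\infty$, or $b$ is constant and $\tau$ converges. In the first case it contains a good triple by Propositions~\ref{prop:theta} and~\ref{prop:regular}. In the second case it contains one by Propositions~\ref{prop:zero}, \ref{prop:b1}, \ref{prop:b2} and~\ref{prop:regular}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:II}]
We check the hypotheses of Proposition~\ref{prop:disc} for large $N$. Let $M$ be as in Theorem~\ref{thm:I}, and let $q\in\T$. Since $p_N(0)=1$ and $|p_N(x)|\le e^{N|x|}$, Jensen's formula shows that at most $k_0=\lceil eM\rceil$ roots lie in $|x|\le M/N$.

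Put $B_k=w_k/w_{k+1}$. By Theorem~\ref{thm:XZ}, $\operatorname{Log}w_k-\operatorname{Log}w_{k+1}$ is continuous on $\T\setminus\{1\}$ and tends to $0$ at $1$. So $B_k$ extends to a loop with $B_k(1)=1$ and winding number zero. Since $F(x,1)=e^x$, we can choose an open arc $\mathcal A\ni1$ on whose closure $F(\cdot,q)$ has no zeros in $|x|\le M$, and $|B_k-1|<1/2$ for $k\le k_0$.

Let $N$ be large. For $q\in\mathcal A$, the polynomial $p_N$ has no roots in $|x|\le M/N$. On the compact set $\T\setminus\mathcal A$, Theorem~\ref{thm:XZ} and Hurwitz's theorem give
\begin{equation}\label{eq:extreme}
Nx_k\to-q^{1-k}w_k(q)\qquad\text{uniformly, for }k\le k_0+1.
\end{equation}
So each root in $|x|\le M/N$ is simple and alone on its circle. By Theorem~\ref{thm:I} and~\eqref{eq:sym}, the same is true of all other roots. Hence $|x_1|<\dots<|x_N|$ on $\T\setminus\{1\}$.

By~\eqref{eq:sym}, $x_{N+1-k}=q^{1-N}/x_k$ and $A_{N-k}=A_k$. It is thus enough to consider $k\le N/2$, for which $|x_k|\le1$. If $k>k_0$, Theorem~\ref{thm:I} gives $|A_k-1|<1/2$ on all of $\T$. If $k\le k_0$, it gives this inequality on $\mathcal A$, while $A_k/B_k\to1$ uniformly on $\T\setminus\mathcal A$ by~\eqref{eq:extreme}. In that case $A_k/B_k$ has positive real part on $\T$. In both cases, $A_k$ has winding number zero. Proposition~\ref{prop:disc} with $q=w^{-2}$ completes the proof.
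\end{proof}

\begin{remark}
The factor $|w|^2$ cannot be improved uniformly in $N$. By~\eqref{eq:germ},
\[
A_k(0)=\frac{k(N-k)}{(k+1)(N-k+1)}.
\]
Since $A_k$ maps $\D$ to itself, the Schwarz--Pick lemma gives $A_k(q)\to1$ for every $q\in\D$ as $\min(k,N-k)\to\infty$.
\end{remark}

\section{Examples}\label{sec:examples}

We give three cases in which the separation can be seen directly.

\subsection{The graph $K_2$}
The ratio $\rho$ of the roots of $1+2x+qx^2$ satisfies $\rho+1/\rho=4/q-2$. For $q\in\overline\D\setminus\{1\}$, this value is outside $[-2,2]$. So there is a holomorphic branch with $|\rho|<1$ and $\rho(0)=0$. The Schwarz lemma gives $|\rho|<|q|$ for $q\neq0$.

\subsection{The graph $K_3$}
Here $p_3(x)=(1+qx)(1+(3-q)x+q^2x^2)$. Its roots are $-\rho/q$, $-1/q$ and $-1/(q\rho)$, where $\rho+1/\rho=3/q-1$. The same argument applies.

\subsection{The weight $w^2=-1$}
For every $N$, we have
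\[
p_N(\tan\psi,-1)=\frac{\sqrt2\cos(N\psi-\pi/4)}{\cos^N\psi},\qquad x_k=(-1)^k\tan\frac{(2k-1)\pi}{4N}.
\]
This is the model with two exponentials for $b=2$ and $\theta=0$. Consecutive roots lie on opposite half-axes, in agreement with Theorem~\ref{thm:I}.

\appendix

\section{Steepest descent and chains of zeros}\label{app}

We state the classical saddle point formulas in the form used in \S\ref{sec:cusp}, and deduce their consequences for zeros.

Consider integrals $I_n(z)=\int_\Gamma e^{nS_n(u,z)}du$ with entire integrands, where $n\to\infty$ through real values. Assume that $|e^{S_n}|\to|e^S|$ locally uniformly, that branches of $S_n$ converge to $S$ locally where $\Re S$ is finite, and that $\partial_u\partial_zS\neq0$. Fix $z_\infty$ and put $H=\Re S(\cdot,z_\infty)$. A piecewise $C^1$ contour $\Gamma$ ending in two rays is \emph{admissible} at $z_\infty$, with \emph{height} $U=\max_\Gamma H$, if:
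\begin{enumerate}
\item $\Re S_n\le C-c|u|$ on $\Gamma$, uniformly for large $n$ and $z$ near $z_\infty$;
\item the value $U$ is attained on $\Gamma$ only at saddles of $S(\cdot,z_\infty)$;
\item $\Gamma$ passes once through each of these, from one local component of $\{H<U\}$ to another.
\end{enumerate}
The third condition is automatic where $\Gamma$ is $C^1$, since a closed descent sector cannot contain two opposite directions. For an admissible contour, $|I_n(z)|\le e^{n(U+o(1))}$ as $z\to z_\infty$. Put
\[
\env(y)=|\Ai(y)|+(1+|y|)^{-1/2}|\Ai'(y)|.
\]

\begin{theorem}[{\cite{CFU}, \cite[Chapters II and VII]{Wong}}]\label{thm:saddle}
Let $\Gamma$ be admissible. As $n\to\infty$ and $z\to z_\infty$, the integral $I_n(z)$ is a sum of contributions from the saddles $u_0\in\Gamma$ of height $U$. A simple saddle contributes
\[
a\,n^{-1/2}e^{nE_n(z)}(1+o(1)),
\]
where $E_n(z)$ is the nearby critical value of $S_n$. A double saddle contributes
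\begin{equation}\label{eq:airy}
a\,n^{-1/3}e^{nE_n(z)}\big(\Ai(y)+o(\env(y))\big),\qquad y=n^{2/3}X_n(z).
\end{equation}
Here $S_n=v^3/3-X_n(z)v+E_n(z)$ in a local coordinate $v$ in which $\Gamma$ joins the descent sectors around $\arg v=\pm\pi/3$. In both cases $a\neq0$ is a constant. The holomorphic functions $E_n$ and $X_n$ converge near $z_\infty$, and their limits satisfy
\[
\Re E(z_\infty)=U,\qquad E'(z_\infty)=\partial_zS(u_0,z_\infty),\qquad X(z_\infty)=0,\qquad X'(z_\infty)\neq0.
\]
\end{theorem}

We say that the zeros of $I_n$ form a \emph{chain with direction $d\in\C^*$} at $z_\infty$ if the following hold.
\begin{itemize}
\item Zeros tending to $z_\infty$ are eventually simple.
\item If $z_n\neq z_n'$ are zeros tending to $z_\infty$, then $\arg(z_n'-z_n)\to\arg d$ modulo $\pi$.
\item Given zeros $z_n\to z_\infty$, there are zeros $z_n'\to z_\infty$ with $\arg(z_n'-z_n)\to\arg d$ modulo $2\pi$.
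\end{itemize}

\begin{proposition}\label{prop:chain}
Let $\Gamma$ be admissible at $z_\infty$.
\begin{enumerate}
\item If its height is attained only at one simple saddle, no zeros tend to $z_\infty$.
\item If it is attained exactly at two simple saddles, at which $\partial_zS$ takes distinct values $\xi$ and $\xi'$, the zeros form a chain with each of the directions $\pm i/(\xi-\xi')$.
\item If it is attained only at one double saddle, the zeros form a chain with direction $-1/X'(z_\infty)$. This is the direction in which the saddle splits along the imaginary $v$-axis.
\end{enumerate}
\end{proposition}

\begin{proof}
The first assertion is immediate from Theorem~\ref{thm:saddle}.

In the second case, let $Y$ be $n$ times the difference of the two critical values. It is a local coordinate with $dY/dz=n(\xi-\xi'+o(1))$. Up to a nonvanishing factor, $I_n=1+o(1)+(a'+o(1))e^Y$ with $a'\neq0$. By Rouch\'e's theorem, the zeros are simple and lie at $Y=\log(-1/a')+2\pi ij+o(1)$, one for each integer $j$ in the relevant range.

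In the third case, let $0>a_1>a_2>\cdots$ be the zeros of $\Ai$. They are simple, and $a_j-a_{j+1}\asymp|a_j|^{-1/2}$. For every small $\epsilon>0$, the ratio $\env/|\Ai|$ is bounded outside the discs $|y-a_j|<\epsilon|a_j|^{-1/2}$. By~\eqref{eq:airy} and Rouch\'e's theorem, the zeros of $I_n$ are simple and lie at $y=a_j+o(|a_j|^{-1/2})$, one for each $j$ in the relevant range. The assertion follows because $dy/dz=n^{2/3}(X'(z_\infty)+o(1))$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CFU} C.~Chester, B.~Friedman and F.~Ursell, \emph{An extension of the method of steepest descents}, Proc. Cambridge Philos. Soc. \textbf{53} (1957), 599--611.

\bibitem{Dya} A.~Dyachenko, \emph{On certain class of entire functions and a conjecture by Alan Sokal}, arXiv:1309.7551.

\bibitem{EO} A.~Eremenko and I.~Ostrovskii, \emph{On the `pits effect' of Littlewood and Offord}, Bull. Lond. Math. Soc. \textbf{39} (2007), 929--939.

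\bibitem{HJN} Q.~Hou, J.~Jiang and C.~M.~Newman, \emph{Motion of Lee--Yang zeros}, arXiv:2208.00917.

\bibitem{K1} Z.~Kabluchko, \emph{Lee--Yang zeroes of the Curie--Weiss ferromagnet, unitary Hermite polynomials, and the backward heat flow}, arXiv:2203.05533.

\bibitem{K2} Z.~Kabluchko, \emph{Zero distribution of multiplicative Hermite and Laguerre polynomials}, arXiv:2511.01456.

\bibitem{Kuz} A.~Kuznetsov, \emph{On series expansions of zeros of the deformed exponential function}, arXiv:2412.02462.

\bibitem{LY} T.~D.~Lee and C.~N.~Yang, \emph{Statistical theory of equations of state and phase transitions. II. Lattice gas and Ising model}, Phys. Rev. \textbf{87} (1952), 410--419.

\bibitem{LHW} S.~Li, T.~Hu and D.~Wang, \emph{Plancherel--Rotach asymptotics of unitary Hermite polynomials and distribution of Lee--Yang zeros of Curie--Weiss model}, arXiv:2612.00653.

\bibitem{SS} A.~D.~Scott and A.~D.~Sokal, \emph{The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma}, J. Stat. Phys. \textbf{118} (2005), 1151--1261.

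\bibitem{SZ} M.~Shamis and O.~Zeitouni, \emph{The Curie--Weiss model with complex temperature: phase transitions}, arXiv:1701.02375.

\bibitem{Sok} A.~D.~Sokal, \emph{Some wonderful conjectures (but almost no theorems) at the boundary between analysis, combinatorics and probability}, Lectures at Queen Mary, Lecture 1, 2011, \url{https://webspace.maths.qmul.ac.uk/p.j.cameron/csgnotes/sokal/talk1.pdf}.

\bibitem{WZ} L.~Wang and C.~Zhang, \emph{Zeros of the deformed exponential function}, arXiv:1709.04357.

\bibitem{Wong} R.~Wong, \emph{Asymptotic Approximations of Integrals}, SIAM, Philadelphia, 2001.

\bibitem{XZ} G.~Xie and C.~Zhang, \emph{Zeros of the deformed exponential and conjectures of Sokal}, arXiv:2612.50806.

\end{thebibliography}

\end{document}
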